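# Trivializing Torsors for Difference Algebraic Groups in Arbitrary Characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the difference fields over which every torsor for a linear difference algebraic group becomes trivial after passing to a power of the endomorphism. Bachmayr and Wibmer did this for one endomorphism in characteristic zero. We allow any characteristic and finitely many commuting endomorphisms, and we disprove the criterion they suggested for positive characteristic. We also prove a Lang–Steinberg theorem for connected difference algebraic groups.

## 1. Introduction

By theorems of Lang and Steinberg, a connected linear algebraic group has no non-trivial torsors over a finite field or, more generally, over a perfect field of cohomological dimension at most one. Pillay [Pi] determined the ordinary differential fields of characteristic zero over which linear differential algebraic groups have no non-trivial torsors, and Minchenko and Ovchinnikov [MO] treated several derivations. Chatzidakis and Pillay [CP] showed that the literal translation of Pillay's theorem to difference fields is false. A correct translation in characteristic zero was found by Bachmayr and Wibmer [BW].

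To state it, let $(k,\sigma)$ be a difference field. A difference variety $X$ over $k$ gives a difference variety $X_n$ over $(k,\sigma^n)$ with the same coordinate ring. We have $X_n(k)=X(k^{[n]})$, where $k^{[n]}$ is a product of $n$ copies of $k$ that are permuted cyclically by $\sigma$ (see Section 2). Consider the following properties, in which $G$ ranges over all linear difference algebraic groups over $k$.

- **(P1)** Every $G$-torsor has a point in some $k^{[n]}$.
- **(P2)** The set $\varinjlim_n H^1_{\sigma^n}(k,G_n)$ is trivial.

They are to be compared with the following explicit conditions.

- **(a)** The field $k$ is algebraically closed.
- **(b)** Every equation $\sigma(Y)=AY$ with $A\in\mathrm{GL}_m(k)$ has a solution in some $\mathrm{GL}_m(k^{[n]})$.
- **(c)** Every *multiplicative* equation $\prod_i\sigma^i(y)^{\alpha_i}=a$, with $\alpha_i\in\mathbb Z$ not all zero and $a\in k^\times$, has an invertible solution in some $k^{[n]}$.

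A superscript $u$ denotes the uniform variant of a condition, in which $n$ depends only on $G$, on $m$, or on the left-hand side of the equation, respectively.

**Theorem 1.1** ([BW, Theorems 1.2 and 1.3]). *In characteristic zero, let* (P3) *be the conjunction of* (a), (b) *and* (c). *Then* (P1), (P2) *and* (P3) *are equivalent, and so are* (P1$^u$) *and* (P3$^u$).

In [BW, Section 5] the authors ask for a version in characteristic $p>0$. They tentatively suggest that it suffices to extend (b) to the case $d=1$, $e\ge0$ of the twisted equations
$$F^e\sigma^d(Y)=AY\qquad(d\geq1,\ e\in\mathbb Z,\ A\in \mathrm{GL}_m(k)),\tag{t}$$
where the Frobenius $F$ acts entrywise. Our main result answers their question, with a different criterion.

**Theorem 1.2.** *For a difference field $k$ of characteristic $p>0$, each of* (P1) *and* (P2) *is equivalent to the following property.*

**(P3)** *Conditions* (a) *and* (c) *hold, and*

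- **(d)** *every additive equation $\sum_{i,j}a_{ij}\sigma^i(y)^{p^j}=a$, with $a_{ij}\in k$ not all zero and $a\in k$, has a solution in some $k^{[n]}$.*

*Moreover,* (P1$^u$) *and* (P3$^u$) *are equivalent.*

From now on, the meaning of (P3) depends on the characteristic. No matrix equation occurs in Theorem 1.2: over an algebraically closed field of positive characteristic, the one-relator subgroups of $\mathbb G_m$ and $\mathbb G_a$ control all torsors. The reason is Nagata's theorem that connected linearly reductive groups in characteristic $p$ are tori. Neither (c) nor (d) can be omitted, even in the presence of all the equations (t).

**Theorem 1.3.** *For every prime $p$ there are algebraically closed difference fields $k_1,k_2$ of characteristic $p$, in which all equations* (t) *have invertible solutions, such that*

1. *$k_1$ satisfies* (c) *with $n=1$ but does not satisfy* (d);
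2. *$k_2$ satisfies* (d) *with $n=1$ but does not satisfy* (c).

*In particular, $k_1$ is a counterexample to the criterion suggested in* [BW].

Our next result determines when no power of $\sigma$ is needed. It also strengthens the uniform part of Theorem 1.1.

**Theorem 1.4.** *For a difference field $k$ of any characteristic, the following are equivalent.*

- **(L1)** *Every torsor that has a point in a difference field extension of $k$ is trivial.*
- **(L2)** *The field $k$ is algebraically closed and $H^1_\sigma(k,G)$ is trivial for every connected $G$.*
- **(L3)** *Property* (P3) *holds with $n=1$.*

*In characteristic zero they are also equivalent to* (P1$^u$). *If they hold, a torsor has a point in $k^{[n]}$ as soon as it has a point in $K^{[n]}$ for some difference field extension $K$ of $k$.*

Over such a field, every torsor is thus trivialized by the smallest $n$ that works over any extension. For an application, recall that the isomorphisms between two $\sigma$-Picard–Vessiot rings of a linear differential equation form a torsor for the $\sigma$-Galois group [BW, Section 7]. If this group is connected and the constants satisfy (P1$^u$), the two rings are therefore isomorphic without passing to a power of $\sigma$.

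Finally, let $k$ carry commuting endomorphisms $\sigma_1,\dots,\sigma_r$, and let $\Gamma$ be the free abelian group on these symbols. Properties (P1) and (P2) still make sense, as do multiplicative and additive equations. In characteristic zero, additive means linear. A system is *consistent* if it has a solution in a non-zero difference algebra over $k$.

**Theorem 1.5.** *For every $r\ge1$ and in every characteristic, each of* (P1) *and* (P2) *is equivalent to the conjunction* **(P3′)** *of the following conditions.*

- **(a′)** *The field $k$ is algebraically closed and the $\sigma_i$ are bijective.*
- **(b′)** *(Only in characteristic zero.) For every subgroup $\Lambda\le\Gamma$ and all $A_\lambda\in\mathrm{GL}_m(k)$ with $A_{\lambda\mu}=\mu(A_\lambda)A_\mu$, the system $\lambda(Y)=A_\lambda Y$ $(\lambda\in\Lambda)$ has a solution in some $\mathrm{GL}_m(k^{[n]})$.*
- **(c′)** *Every consistent finite system of multiplicative equations in one invertible unknown has a solution in some $k^{[n]}$.*
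- **(d′)** *Every consistent finite system of additive equations in one unknown has a solution in some $k^{[n]}$.*

For $r\geq2$ we prove no uniform variant, and we exhibit fields with these properties only in positive characteristic (Example 7.2).

The proof in [BW] rests on decomposition theorems for ordinary difference algebraic groups. We use a descending chain condition instead. Section 2 fixes the notation, and Section 3 translates torsors into cocycles of $\Gamma$ and sets up the induction. Section 4 shows that the explicit conditions are necessary, and Section 5 that they are sufficient. Theorem 1.4 is proved in Section 6 and Theorem 1.3 in Section 7.

## 2. Basic definitions and constructions

**Throughout, $k$ is a field of characteristic $p\geq0$ with commuting endomorphisms $\sigma=(\sigma_1,\dots,\sigma_r)$.**

We call $k$ *inversive* if the $\sigma_i$ are bijective. We write $\Gamma^+\subseteq\Gamma$ for the monoid generated by the $\sigma_i$, and put $\sigma^n=(\sigma_1^n,\dots,\sigma_r^n)$ and $\Gamma_n=\{\gamma^n\mid\gamma\in\Gamma\}$. In characteristic zero we set $F=\mathrm{id}$.

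A *$k$-$\sigma$-algebra* is a commutative $k$-algebra with commuting endomorphisms extending the $\sigma_i$. A *$\sigma$-variety* $X$ is a functor represented by a finitely $\sigma$-generated $k$-$\sigma$-algebra $k\{X\}$, which need not be reduced. The same ring, regarded over $(k,\sigma^n)$, represents $X_n$.

A *linear difference algebraic group* $G$ is a group object among $\sigma$-varieties. It is *connected* if $k\{G\}$ has no non-trivial idempotents. A *$G$-torsor* is a $\sigma$-variety $X$ with $k\{X\}\ne0$ and an action of $G$ such that $G\times X\to X\times X$ is an isomorphism. It is trivial if and only if $X(k)\neq\emptyset$. We write $H^1_\sigma(k,G)$ for the pointed set of isomorphism classes of torsors.

The functions $f\colon\Gamma^+\to k$ form a $k$-$\sigma$-algebra, with $(\gamma f)(\delta)=f(\gamma\delta)$ and with $a\in k$ embedded as $\delta\mapsto\delta(a)$. We define
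$$k^{[n]}=\{f\mid f(\gamma\delta)=\gamma(f(\delta))\text{ for all }\gamma\in\Gamma_n\cap\Gamma^+,\ \delta\in\Gamma^+\}.$$
Then $k^{[n]}\subseteq k^{[nm]}$. Evaluation at $1$ gives a bijection $X(k^{[n]})\to X_n(k)$, whose inverse sends $x$ to $b\mapsto(\delta\mapsto x(\delta b))$. In particular, (P2) implies (P1). If $k$ is inversive, we may equally well use functions on $\Gamma$.

Suppose that $k$ is algebraically closed. By a *pro-algebraic group* we mean the group of $k$-points of a reduced affine group scheme with countably generated coordinate ring, equipped with the Zariski topology. Such a group is the limit $H=\varprojlim H_i$ of a sequence of surjections of linear algebraic groups. Closed subgroups are again pro-algebraic. A morphism to an algebraic group factors through some $H_i$ and so has closed image. The group $H$ is connected if and only if all $H_i$ are.

**Lemma 2.1.** *Let $C_1\supseteq C_2\supseteq\cdots$ be cosets of closed subgroups of $H$. The image of $\bigcap_j C_j$ in $H_i$ equals the image of $C_j$ for $j\gg0$. In particular, $\bigcap_j C_j\ne\emptyset$.*

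*Proof.* The images of the $C_j$ in $H_i$ are closed, so they stabilize at some $Z_i$. The maps $Z_{i+1}\to Z_i$ are surjective. Hence every point of $Z_i$ lifts to $\varprojlim Z_i$, which is contained in each closed set $C_j$. ∎

We will use three classical theorems.

- **Steinberg's theorem** ([St1], [Se, Chapter III, §2]). Over a perfect field of cohomological dimension at most one, a smooth connected linear algebraic group has trivial Galois cohomology $H^1$ and has a Borel subgroup defined over that field.
- **Nagata's theorem** ([Na]). Over an algebraically closed field of positive characteristic, a smooth connected linear algebraic group whose representations are all semisimple is a torus.
- **The automorphism theorem** ([St2, Theorem 30], [Hu]). Let $S$ be a split adjoint simple group over the prime field, and let $k$ be algebraically closed. Every automorphism of the simple abstract group $S(k)$ is a product of an inner, a graph and a field automorphism.

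Graph automorphisms are bijective morphisms defined over the prime field. They are automorphisms of algebraic groups, apart from the *exceptional* ones in types $B_2,F_4$ for $p=2$ and $G_2$ for $p=3$. These interchange long and short simple roots and have square $F$.

Let $O$ be the group generated by $F$ and the graph automorphisms. It commutes with field automorphisms, contains no non-trivial inner automorphism, and contains $\langle F\rangle$ with finite index. A field automorphism with closed graph is a power of $F$. Hence an automorphism of $S(k)$ with closed graph is uniquely of the form $\operatorname{Int}(h)\circ o$ with $h\in S(k)$ and $o\in O$.

## 3. The induction principle

**Throughout Section 3, $k$ is algebraically closed and inversive.**

For a $\sigma$-variety $X$, let $k\{X\}^*$ be the inversive closure of $k\{X\}$, that is, its direct limit along $\sigma_1\cdots\sigma_r$. The group $\Gamma$ acts on
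$$\mathbf X=\operatorname{Hom}_{k\text{-alg}}(k\{X\}^*,k)$$
by $\gamma\cdot x=\gamma\circ x\circ\gamma^{-1}$. Replacing $\sigma$ by $\sigma^n$ does not change the inversive closure, so $X_n(k)=\mathbf X^{\Gamma_n}$.

Inversive closure commutes with tensor products and preserves non-zero rings. Thus a linear difference algebraic group $G$ yields a pro-algebraic group $\mathbf G$. The group $\Gamma$ acts on it by group automorphisms, and $\gamma\circ f\circ\gamma^{-1}$ is regular for every regular function $f$.

If $X$ is a $G_n$-torsor, then $\operatorname{Spec}k\{X\}^*$ is a torsor for $\operatorname{Spec}k\{G\}^*$. Torsors for countable limits of affine algebraic groups over an algebraically closed field have rational points [De, Theorem 1]. So $\mathbf X$ is a principal homogeneous $\mathbf G$-set with a compatible action of $\Gamma_n$. Its class in $H^1(\Gamma_n,\mathbf G)$ becomes trivial on $\Gamma_{nm}$ if and only if $X_m$ is trivial.

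**Definition 3.1.** Let a finitely generated abelian group $\Lambda$ act on a group $H$. We call $H$ *effaceable* if, for every $\Lambda'\le\Lambda$ of finite index, each class in $H^1(\Lambda',H)$ becomes trivial on a subgroup of finite index. We call $H$ *uniformly effaceable* if that subgroup can be chosen independently of the class.

If every $\mathbf G$ is effaceable, then (P2) holds. If every $\mathbf G$ is uniformly effaceable, then (P1$^u$) holds.

The next lemma is a form of the finiteness theorems of Wibmer [Wi] and McGrath [Mc], which have a precursor for compact groups in [KS]. We include a short proof.

**Lemma 3.2.** *The closed $\Gamma$-stable subgroups of $\mathbf G$ satisfy the descending chain condition.*

*Proof.* Choose a finitely generated Hopf subalgebra of $k\{G\}^*$ whose $\Gamma$-translates generate $k\{G\}^*$, and let $\mathbf G/U$ be the corresponding algebraic quotient. Every regular function on $\mathbf G$ is invariant under a finite intersection of groups $\gamma U$.

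Order $\Gamma^+$ by degree and then lexicographically, and put $U_u=\bigcap_{v<u}vU$. For a closed stable subgroup $H$, let $L_u(H)$ be the image of $H\cap u^{-1}U_u$ in $\mathbf G/U$. This is a closed subgroup, and $L_{uw}(H)\subseteq L_u(H)$ for $w\in\Gamma^+$.

Suppose that $H'\subseteq H$ are closed and stable, with $L_u(H')=L_u(H)$ for all $u$. Then $H\cap U_u\subseteq H'\,(H\cap U_u\cap uU)$, so by induction $H\subseteq H'U_u$ for all $u$. Every finite subset of $\Gamma$ has a translate in an initial segment of $\Gamma^+$. Hence $H\subseteq H'V$ for every finite intersection $V$ of groups $\gamma U$, and so $H=H'$.

Given an infinite chain $H_1\supsetneq H_2\supsetneq\cdots$, we can therefore choose $u_i$ with $L_{u_i}(H_{i+1})\subsetneq L_{u_i}(H_i)$. By Dickson's lemma there is an infinite subsequence in which each $u_i$ divides the next. Along it, the algebraic groups $L_{u_i}(H_i)$ decrease strictly, which is impossible. ∎

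The following is our version of the induction principle of [Pi] and [BW, Section 3].

**Proposition 3.3.** *Suppose that every non-trivial closed $\Gamma$-stable subgroup $H\le\mathbf G$ has a proper closed normal $\Gamma$-stable subgroup $N$ such that $H/N$ is (uniformly) effaceable. Then $\mathbf G$ is (uniformly) effaceable.*

*Proof.* Otherwise Lemma 3.2 gives a minimal $H$ that is not (uniformly) effaceable. Given a class with values in $H$, restrict it until its image with values in $H/N$ is trivial. By the exact cohomology sequence it then comes from $N$. By minimality of $H$, it becomes trivial after a further restriction. In the uniform case neither restriction depends on the class. This is a contradiction. ∎

## 4. First observations regarding property (P3)

We begin by adjoining solutions of single equations. The statement about degrees is needed only in Section 7.

**Lemma 4.1.** *Let $r=1$ and let $K$ be algebraically closed and inversive. Every equation of type* (c), (d) *or* (t) *over $K$ has a solution in an algebraically closed inversive extension $K'$ with the following properties.*

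1. *There are fields $K\subseteq K_1\subseteq K_2\subseteq K'$ with $K_1/K$ finitely generated, $K'/K_1$ algebraic and $\sigma(K_2)=K_2$.*
2. *If $p>0$, the separable degrees of the finite subextensions of $K_2/K_1$ are prime to $p$ for* (c), *powers of $p$ for* (d), *and equal to $1$ for* (t).

*Proof.* For (t), let $K_1$ be generated by independent generic matrices $Y_0,\dots,Y_{d-1}$, and let $K_2$ be its perfect closure. Put $\sigma(Y_i)=Y_{i+1}$ for $i<d-1$ and $\sigma(Y_{d-1})=F^{-e}(AY_0)$. Extend $\sigma$ to an algebraic closure $K'$.

For (c) and (d), after applying a power of $\sigma^{-1}$, we may assume that the equation involves $y$ and $\sigma^m(y)$ but no higher transform. If $m=0$, take $K'=K$.

Otherwise, let $K'$ be an algebraic closure of the rational function field $K_1=K(y_0,\dots,y_{m-1})$. Choose $y_m\in K'$ such that the equation holds with $y_i$ in place of $\sigma^i(y)$. Then $y_1,\dots,y_m$ is again a transcendence basis, so $\sigma$ extends to an automorphism of $K'$ with $\sigma(y_i)=y_{i+1}$.

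The field $K_2=K(\sigma^i(y_0)\mid i\in\mathbb Z)$ arises from $K_1$ by successively adjoining roots of equations $z^N=b$ in case (c), and $P(z)=b$ with $P\in K[z]$ additive in case (d). Since $K$ contains all roots of unity and all zeros of $P$, the separable degrees are as claimed. ∎

**Proposition 4.2.** *Property* (P1) *implies* (P3′). *For $r=1$,* (P1) *implies* (P3), (P1$^u$) *implies* (P3$^u$), *and* (c) *implies that $k$ is inversive.*

*Proof.* We argue as in [BW, Section 4]. Finite Galois extensions of $k$, and the algebras $k[x]/(x^p-a)$ if $p>0$, define torsors for finite group schemes. Regard these as $\sigma$-varieties. A point in $k^{[n]}$ gives a $k$-point by evaluation at $1$, so $k$ is algebraically closed.

The equation $\sigma_i(y)=a$ is solvable in the inversive closure of $k$, so it defines a torsor. A solution $f\in k^{[n]}$ satisfies $\sigma_i^n(f(1))=\sigma_i^{n-1}(a)$. Hence $a\in\sigma_i(k)$.

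A consistent multiplicative or additive system defines a torsor for the group of solutions of the homogeneous system. The same holds for the equations in (b). For $r=1$, single equations are consistent by Lemma 4.1. This gives everything except (b′).

For (b′), it suffices to impose the equations for a basis of $\Lambda$, and we apply an element of $\Gamma^+$ to clear negative exponents. There is a solution $Y\colon\Gamma\to\mathrm{GL}_m(k)$: choose $Y$ on coset representatives $\delta$ and put $Y(\lambda\delta)=\delta(A_\lambda)Y(\delta)$. So the system defines a torsor for the group given by the same equations with $A_\lambda=1$. ∎

## 5. The proof of (P3)⇒(P2)

**Throughout Section 5 we assume either (P3′), or that $r=1$, $p>0$ and (P3) holds.**

In both cases $k$ is algebraically closed and inversive. Statements with "(uniformly)" refer to the second case, under the assumption (P3$^u$).

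### 5.1. The proof for commutative groups

We treat the multiplicative and the additive case together, writing the group $E$ additively in both.

| | $E$ | $R$ for $p=0$ | $R$ for $p>0$ |
|---|---|---|---|
| multiplicative | $k^\times$ | $\mathbb Z$ | $\mathbb Z[1/p]$ |
| additive | $k$ | $k$ | $k[F,F^{-1}]$, where $Fa=a^pF$ |

The ring $R$ is a left and right principal ideal domain. The $R$-module $E$ is divisible, hence injective. The skew group rings $D=R[\Gamma]$ and $D_n=R[\Gamma_n]$ are left and right Noetherian domains acting on $E$. Up to multiplication by units of $D$, the multiplicative and additive equations are the equations $dy=e$ with $0\neq d\in D$ and $e\in E$.

For a $D$-module $M$, let $\Gamma$ act on $M^\vee=\operatorname{Hom}_R(M,E)$ by conjugation. Every extension
$$0\to E\to P\to M\to0\tag{1}$$
splits over $R$. Hence $H^1(\Gamma_n,M^\vee)=\operatorname{Ext}^1_{D_n}(M,E)$, compatibly with restriction.

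Let $E^{[n]}$ be the unit group or the additive group of $k^{[n]}$, respectively. It is the $D$-module coinduced from the $D_n$-module $E$. So an extension (1) of $D$-modules splits over $D_n$ if and only if $E\to E^{[n]}$ extends to a $D$-linear map on $P$.

The maps $f\mapsto\delta^{-1}f(\delta)$, for $\delta\in\Gamma/\Gamma_n$, identify $E^{[n]}$ with $E^{n^r}$ as a $D_n$-module. Their sum $\nu\colon E^{[n]}\to E$ is $D$-linear and is multiplication by $n^r$ on $E$.

We will use the standard fact that a finitely generated module over a finitely generated commutative ring is residually finite.

**Lemma 5.1.** *Assume* (P3′). *If $M$ is finitely generated, every extension* (1) *splits over some $D_n$.*

*Proof.* First let $P=E+Dx$, and let $d_1,\dots,d_s$ generate the left ideal $\{d\mid dx\in E\}$. If $\rho\colon P\to E$ is an $R$-linear retraction, the function $\delta\mapsto\rho(\delta x)$ solves the system $d_iy=d_ix$. The system is thus consistent, and so it has a solution $y$ in some $E^{[n]}$. The map $e+dx\mapsto e+dy$ is the required map $P\to E^{[n]}$.

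In general, divide $P$ by a submodule that is maximal among those meeting $E$ trivially. We may then assume that every non-zero submodule of $P$ meets $E$. Write $P$ as a finite sum of modules $P_i=E+Dx_i$. By the first step there are maps $P_i\to E^{[n]}$ extending the inclusion of $E$, with a common $n$. Their kernels meet $E$ trivially, so they are injective.

In the additive case, $E=k$ is a simple $D_n$-module. Hence the $P_i$, and therefore $P$, are semisimple over $D_n$, and (1) splits over $D_n$.

In the multiplicative case, let $T_i$ be the kernel of $\nu$ on $P_i$. Since $E$ is divisible, $P_i=E+T_i$. The module $T_i\cap E$ is finite and the quotient of $T_i$ by it is cyclic, so $T_i$ is residually finite. It therefore has a submodule of finite index meeting $E$ trivially. This submodule is zero, so $T_i$ is finite.

Thus $P=E+T$ with $T$ finite. For an $R$-linear retraction $\rho$, the image $\rho(T)$ is a finite group of roots of unity. Some $\Gamma_m$ fixes $T$ and $\rho(T)$ pointwise, and then $\rho$ is $D_m$-linear. ∎

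For $r=1$, the next two lemmas allow us to replace systems by single equations. The first uses the dual basis argument that shows divisible modules over hereditary Noetherian domains to be injective (see [Le]).

**Lemma 5.2.** *Let $r=1$ and let $M$ be a finitely generated $D$-module without $R$-torsion. There is a non-zero $d\in D$ with the following property. For every extension* (1) *there are finitely many $e_j\in E$ such that* (1) *splits over $D_n$ whenever all equations $dy=e_j$ are solvable in $E^{[n]}$.*

*Proof.* The module $M$ is flat over $R$. There is an exact sequence
$$0\to D\otimes_RM\to D\otimes_RM\to M\to0,$$
whose first map is $a\otimes m\mapsto a\sigma^{-1}\otimes\sigma m-a\otimes m$. So $M$ has flat dimension at most one. As $D$ is Noetherian, $M=D^s/Q$ with $Q$ finitely generated and projective.

Choose a dual basis, so that $x=\sum_j\varphi_j(x)x_j$ for $x\in Q$. Each $\varphi_j$ extends to a $D$-linear map from $D^s$ to the skew field of fractions of $D$. By the Ore condition there is a $d\neq0$ with $\varphi_j(D^s)d\subseteq D$ for all $j$.

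An extension (1) is the pushout along some map $f\colon Q\to E$. Put $e_j=f(x_j)$. If $dy_j=e_j$ with $y_j\in E^{[n]}$, then $x\mapsto\sum_j(\varphi_j(x)d)y_j$ extends $f$ to a map $D^s\to E^{[n]}$. This gives the required map on $P$. ∎

**Lemma 5.3.** *If $M$ is finitely generated over $D$ and torsion over $R$, then all extensions* (1) *split over a common $D_n$.*

*Proof.* We first reduce (1) to an extension $0\to E_0\to P_0\to M_0\to0$ of finitely generated $(\mathbb Z/N)[\Gamma]$-modules, with $E_0$ cyclic of order $N$.

In the multiplicative case, choose $N$, invertible in $k$, with $NM=0$, and take $N$-torsion. The resulting sequence is exact because $E$ is divisible, and (1) is its pushout.

In the additive case we may assume $p>0$. Then $P$ is a union of finite-dimensional $k$-spaces on which $F$ is bijective and $p$-linear. By Lang's theorem, $P=k\otimes_{\mathbb F_p}P^F$. So we take $F$-invariants and $N=p$.

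In both cases $E_0$ and $M_0$ depend only on $M$, and there are only finitely many such extensions because $E_0$ is finite. For each of them, $E_0$ embeds in a finite quotient of $P_0$. As $E_0$ is an injective $\mathbb Z/N$-module, this quotient retracts onto $E_0$. The retraction is equivariant for any $\Gamma_n$ that acts trivially on the quotient. ∎

**Lemma 5.4.** *Let $B\subseteq D$ be a subring such that $D$ is a free right $B$-module, and let $0\to E\to P\to V\to0$ be an extension of $B$-modules. There is an extension of $D$-modules of $D\otimes_BV$ by $E$ such that, if it splits over $D_n$, the given extension splits over $B\cap D_n$.*

*Proof.* Apply $D\otimes_B-$ and push out along $D\otimes_BE\to E$. The module $P$ maps $B$-linearly to the new middle term, by a map that is the identity on $E$. Compose this map with a retraction. ∎

**Proposition 5.5.** *For every finitely generated $D$-module $M$, the $\Gamma$-group $M^\vee$ is (uniformly) effaceable.*

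*Proof.* It suffices to consider classes on the groups $\Gamma_m$. By Lemma 5.4 with $B=D_m$, we have to split extensions of $D\otimes_{D_m}M$ by $E$. Under (P3′), this is Lemma 5.1.

For $r=1$, it follows from Lemma 5.2 if $M$ is $R$-torsion-free and from Lemma 5.3 if $M$ is $R$-torsion, since both properties pass to $D\otimes_{D_m}M$. In general, $M^\vee$ is an extension of two groups of these kinds, and we restrict twice as in Proposition 3.3. ∎

The group $\widetilde\Gamma=\Gamma\times\langle F\rangle$ acts on $k$. Call a subgroup of it *admissible* if it meets $\langle F\rangle$ trivially.

**Corollary 5.6.** *Let $p>0$ and let $\Lambda\le\widetilde\Gamma$ be admissible. Every class in $H^1(\Lambda,k^\times)$ becomes trivial on a subgroup of finite index. Every extension $0\to k\to W\to V\to0$ of finite-dimensional semilinear representations of $\Lambda$ splits on such a subgroup.*

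*Proof.* Apply Lemma 5.4 and Proposition 5.5. For the first claim, embed $\Lambda$ in the units of the multiplicative ring $D$ by $\gamma F^e\mapsto p^e\gamma$, and take $B=R[\Lambda]$ and $V=R$. For the second, take $B=k[\Lambda]\subseteq k[\widetilde\Gamma]=D$. In both cases $B\cap D_n$ contains the $n$-th powers of the elements of $\Lambda$. ∎

### 5.2. The proof for algebraic groups

This subsection explains why (b) disappears in positive characteristic. The first half of the next proof is the construction of the Galois group in Picard–Vessiot theory (compare [PS, Chapter 1] and [BW, Section 5.5]).

**Proposition 5.7.** *Let $S$ be a smooth linear algebraic group over the prime field, and let an admissible $\Lambda\le\widetilde\Gamma$ act on $S(k)$ through the coordinates. Then $S(k)$ is effaceable.*

*Proof.* We may freely replace $\Lambda$ by subgroups of finite index. Call a point or a set *periodic* if it is stable under such a subgroup. The periodic elements of $k$ form an algebraically closed field $C$.

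A periodic closed subset of affine space is defined over $C$, as one sees from the reduced echelon bases of its ideal in bounded degrees. Consequently, every non-empty periodic constructible set $T$ has a $C$-point: apply the preceding remark to $\overline T$ and to the closure of $\overline T\setminus T$.

Let $c$ be a cocycle, and define an action on $S(k)$ by $\lambda*x=c_\lambda\lambda(x)$. Choose a minimal non-empty closed $*$-periodic subset $Z$. It is irreducible. After shrinking $\Lambda$ and changing $c$ within its class, we may assume that $Z$ is $*$-stable and contains $1$.

The closed subgroup $H=\{g\mid Zg=Z\}$ and the constructible set $Z^{-1}Z$ are stable under the original action. If $g$ is a $C$-point of $Z^{-1}Z$, then $Z\cap Zg$ is non-empty and $*$-periodic, so $g\in H$. Thus $Z^{-1}Z\setminus H$ has no $C$-point and is empty. It follows that $Z=H$. So $H$ is connected and defined over $C$, and $c_\lambda=\lambda*1\in H$. We have to show that $H=1$. We use the following observation.

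(†) *A morphism $u$ from $H$ to affine space is constant if $u(\lambda*x)=\lambda(u(x))$ for all $\lambda$ in a subgroup of finite index.*

Indeed, the image of $u$ contains a $C$-point. Its fiber is closed and $*$-periodic, hence equal to $H$.

Let $p=0$ and embed $S$ in $\mathrm{GL}_m$. Apply (b′) to $A_\lambda=c_\lambda^{-1}$ and evaluate the solution at $1$. This gives $Y\in\mathrm{GL}_m(k)$ with $c_\lambda=Y\lambda(Y)^{-1}$ on a subgroup of finite index. By (†), the map $x\mapsto Y^{-1}x$ is constant on $H$, so $H=1$.

Let $p>0$, and let $0\to C\to W\to V\to0$ be an extension of finite-dimensional representations of $H$ over $C$, with $H$ acting trivially on $C$. After shrinking $\Lambda$, the formula $\lambda*w=c_\lambda\lambda(w)$, taken in a basis adapted to the extension, defines a semilinear action on $W\otimes_Ck$. By Corollary 5.6, after shrinking again, there is a $k$-linear retraction $\varphi\colon W\otimes_Ck\to k$ with $\varphi(\lambda*w)=\lambda(\varphi(w))$.

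For $w\in W$, observation (†) applies to $x\mapsto\varphi(xw)$. So $\varphi$ is $H$-invariant, and the extension splits over $k$, hence over $C$. Since $\operatorname{Ext}^1_H(V,V')=\operatorname{Ext}^1_H(V\otimes V'^*,C)$, all representations of $H$ are semisimple. By Nagata's theorem, $H$ is a torus.

Finally, let $\chi$ be a character of $H$. By Corollary 5.6 there is a $y\in k^\times$ with $\chi(c_\lambda)=y\lambda(y)^{-1}$ on a subgroup of finite index. By (†), $y^{-1}\chi$ is constant. Hence $H=1$. ∎

For the uniform statements we need more information. Let $r=1$ and $\tau=\sigma^dF^e$ with $d\ge1$. The field $C$ of $\tau$-periodic elements is an algebraic closure of the perfect field $k^\tau$. Let $J$ be the kernel of the surjection $\widehat{\mathbb Z}\to\operatorname{Gal}(C/k^\tau)$ that sends $1$ to $\tau$.

**Lemma 5.8.** *Let $r=1$ and assume* (c$^u$), *in any characteristic.*

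1. *Condition* (c) *holds with $n=1$.*
2. *Either $J=0$, or $p>0$ and $J=\mathbb Z_p$. If* (d) *holds with $n=1$, then $J=0$.*
3. *Let $S\le\mathrm{GL}_m$ be connected and as in Proposition 5.7. Every class in $H^1(\langle\tau\rangle,S(k))$ becomes trivial on $\langle\tau^N\rangle$, where $N=1$ if $J=0$ and $N=p^m$ otherwise. In particular, $S(k)$ is uniformly effaceable.*

*Proof.* (1) In the multiplicative case, suppose that $\alpha y=e$ is solvable in $E^{[n]}$ for all $e\in E$. Applying $\nu$ gives $\alpha E\supseteq nE=E$.

(2) Let $\ell\ne p$ be prime and let $\zeta$ be a primitive $\ell$-th root of unity. For every positive multiple $j$ of $\ell-1$, a non-zero solution of $\tau^j(y)=\zeta y$ has degree $\ell$ over $k^{\tau^j}$. So the $\ell$-part of the Galois group is infinite. If $p>0$, the Galois group is torsion-free by the Artin–Schreier theorem, so its $p$-part is trivial or $\mathbb Z_p$. It is non-trivial if $\tau(y)=y+1$ is solvable in $k$.

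(3) By Proposition 5.7, a class is inflated from some $H^1(\mathbb Z/n,S(k^{\tau^n}))$. It is thus represented by a continuous cocycle $c\colon\widehat{\mathbb Z}\to S(C)$. If $J=\mathbb Z_p$, then $c|_J$ is a homomorphism with unipotent image, so it is trivial on $p^mJ$. In either case $c$ is trivial on $J\cap N\widehat{\mathbb Z}$.

Its restriction to $N\widehat{\mathbb Z}$ is therefore a Galois cocycle for $C/k^{\tau^N}$. By (2), the field $k^{\tau^N}$ has cohomological dimension at most one, so Steinberg's theorem applies. ∎

### 5.3. The proof for products of simple groups

In this subsection, $H\le\mathbf G$ is a non-trivial closed $\Gamma$-stable subgroup without non-trivial morphisms to $\mathbb G_m$ or $\mathbb G_a$.

Consider a non-trivial algebraic quotient of $H$. If it is disconnected, it has a finite simple quotient. This quotient is non-abelian, because groups of prime order embed in $\mathbb G_m$ or $\mathbb G_a$. If it is connected, it is not solvable, so it has an adjoint simple quotient.

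In both cases we obtain a surjective morphism $\pi\colon H\to S(k)$, with $S$ finite or split adjoint, onto a non-abelian simple abstract group. Let $U=\ker\pi$, let $\Lambda\le\Gamma$ be the stabilizer of $U$, and put $N=\bigcap_\gamma\gamma U$. The next lemma takes the place of the classification of Zariski dense subgroups of simple groups in [CHP, Proposition 7.10].

**Lemma 5.9.** *We have $H/N=\prod_{\gamma\in\Gamma/\Lambda}H/\gamma U$. If $S$ is infinite, then $\lambda\in\Lambda$ acts on $H/U=S(k)$ as $\operatorname{Int}(h_\lambda)\circ o_\lambda\circ\lambda$, where $h_\lambda\in S(k)$ and $\lambda\mapsto o_\lambda$ is a homomorphism to $O$.*

*Proof.* The $\gamma U$ are distinct normal subgroups with non-abelian simple quotients. So $H$ surjects onto every finite subproduct, and by Lemma 2.1 onto the whole product.

For $\lambda\in\Lambda$, the surjective morphisms $\lambda\circ\pi\circ\lambda^{-1}$ and $\pi$ have the same kernel. Their joint image in $S(k)\times S(k)$ is closed and is the graph of an automorphism $\psi$. The element $\lambda$ acts on $H/U$ as $\psi\circ\lambda$. The claim now follows from the description of automorphisms with closed graph in Section 2. ∎

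**Proposition 5.10.** *The $\Gamma$-group $H/N$ is (uniformly) effaceable.*

*Proof.* We first show that the $\Lambda$-group $H/U$ is (uniformly) effaceable. This is clear if $S$ is finite or $\Lambda$ is trivial. Otherwise we have $o_\lambda\in\langle F\rangle$ on a subgroup of finite index. The map $\lambda\mapsto\lambda o_\lambda$ identifies this subgroup with an admissible subgroup of $\widetilde\Gamma$, and $h$ is a cocycle for the action through the coordinates.

If $c$ is a cocycle with values in $H/U$, then $ch$ is also a cocycle for the action through the coordinates, and $c$ is trivial wherever $ch$ and $h$ are cohomologous. By Proposition 5.7, or Lemma 5.8 in the uniform case, both $ch$ and $h$ become trivial on a subgroup of finite index.

Now let $Y$ be a principal homogeneous $H/N$-set with a compatible action of a subgroup $\Gamma'$ of finite index. Then $Y=\prod Y_\gamma$, where $Y_\gamma$ is principal homogeneous under $H/\gamma U$, a $\Lambda$-group isomorphic to $H/U$. The group $\Gamma'$ permutes the factors with finitely many orbits.

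So there is a $\Gamma_n\subseteq\Gamma'$ such that $\Lambda\cap\Gamma_n$ fixes a point in one factor of each orbit, and hence in every factor. In the uniform case, $n$ does not depend on $Y$. Choose such a point in one factor of each $\Gamma_n$-orbit and translate it by $\Gamma_n$. This gives a point of $Y^{\Gamma_n}$. ∎

### 5.4. Conclusion

For a closed $\Gamma$-stable subgroup $H\le\mathbf G$, let $M(H)$ be the set of maps $F^{-j}\circ\chi\colon H\to E$, where $j\geq0$ and $\chi$ is a morphism to $\mathbb G_m$ or $\mathbb G_a$, respectively. It is a $D$-module, with $\Gamma$ acting by conjugation.

**Lemma 5.11.** *For a finitely generated $D$-submodule $M\subseteq M(H)$, the evaluation map $H\to M^\vee$ is a surjective $\Gamma$-equivariant homomorphism with closed kernel.*

*Proof.* Only surjectivity needs an argument. For $\chi_1,\dots,\chi_s\in M$, the image of $H$ in $E^s$ is a closed subgroup. Closed subgroups of $\mathbb G_m^s$ and $\mathbb G_a^s$ are defined by $R$-linear equations. Hence each element of $M^\vee$ agrees on $\chi_1,\dots,\chi_s$ with evaluation at some point of $H$. Since $M$ is countably generated over $R$, Lemma 2.1 finishes the proof. ∎

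*Proof of Theorems 1.2 and 1.5.* We know that (P2) implies (P1), and Proposition 4.2 gives the necessity of the explicit conditions. For their sufficiency, we verify the hypothesis of Proposition 3.3.

If $H$ has a non-trivial morphism $\chi$ to $\mathbb G_m$ or $\mathbb G_a$, apply Lemma 5.11 and Proposition 5.5 to $M=D\chi$. Otherwise apply Proposition 5.10. Thus every $\mathbf G$ is (uniformly) effaceable, which gives (P2) and, in the uniform case, (P1$^u$). ∎

## 6. Torsors for connected groups

**Throughout Section 6, $r=1$ and the characteristic is arbitrary.**

If (P3) holds, then the results of Section 5 apply. In characteristic zero this follows from Theorem 1.1 and Proposition 4.2.

**Lemma 6.1.** *Assume* (L3) *and let $S$ be adjoint simple. Every automorphism $\Phi=\operatorname{Int}(h)\circ o\circ\sigma^d$ of $S(k)$, with $o\in O$ and $d\geq1$, stabilizes a Borel subgroup.*

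*Proof.* Suppose first that $\Phi=\varphi\circ\tau$, where $\varphi$ is an automorphism of algebraic groups and $\tau=\sigma^dF^e$. Apply Proposition 5.7 to the linear algebraic group $\operatorname{Aut}(S)$. After conjugating $\Phi$, the cocycle $\tau\mapsto\varphi$ extends to a continuous cocycle $\widehat{\mathbb Z}\to\operatorname{Aut}(S)(C)$. By Lemma 5.8, $\widehat{\mathbb Z}=\operatorname{Gal}(C/k^\tau)$. So $\Phi$ is the action of $\tau$ on a $k^\tau$-form of $S$, and Steinberg's theorem provides a stable Borel subgroup.

Otherwise $o$ is an odd power of an exceptional graph automorphism, and the first case applies to $\Phi^2$. The map $\Phi$ acts on relative positions of Borel subgroups by an involution of the Weyl group that interchanges long and short simple reflections. We use the usual length argument for twisted involutions.

Among the Borel subgroups with $\Phi^2B=B$, choose one for which the relative position $w$ of $(B,\Phi B)$ has minimal length. Then $\Phi(w)=w^{-1}$. Suppose that $w\neq1$. Choose a simple reflection $s$ with $l(sw)<l(w)$ and put $t=\Phi(s)$, so that $l(wt)<l(w)$. As $s$ and $t$ are not conjugate, $sw\ne wt$. By the exchange condition, $w=sw't$ with $l(w')=l(w)-2$.

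There is a unique sequence $(B,B_1,B_2,\Phi B)$ with successive relative positions $s,w',t$. Since $\Phi(w')=w'^{-1}$, the sequence $(B,\Phi B_2,\Phi B_1,\Phi B)$ has the same positions. Thus $\Phi$ interchanges $B_1$ and $B_2$, which contradicts the minimality of $w$. ∎

**Proposition 6.2.** *Assume* (L3). *Then $H^1(\Gamma,H)$ is trivial for every connected closed $\Gamma$-stable subgroup $H\le\mathbf G$.*

*Proof.* All equations $dy=e$ with $d\neq0$ from Section 5.1 are solvable in $E$. This needs proof only in the additive case in characteristic zero. There, (b) with $n=1$ says that every $D$-module of finite dimension over $k$ is a sum of copies of $k$. Hence $k/dk=\operatorname{Ext}^1_D(D/Dd,k)=0$.

Let $H=\varprojlim H_i$ be a minimal counterexample, which exists by Lemma 3.2. It suffices to show that every class comes from a proper connected closed stable subgroup.

Suppose that $M(H)\neq0$ in the multiplicative or the additive case, and let $N$ be the common kernel of its elements. By Lemmas 3.2 and 5.11, $H/N=M^\vee$ for a finitely generated $M\subseteq M(H)$. As $H$ is connected, $M$ has no $R$-torsion. By Lemma 5.2, $H^1(\Gamma,M^\vee)=0$, so every class comes from $N$.

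To see that $N$ is connected, write the abelianization of $H_i$ as $T\times V$, with $T$ a torus and $V$ connected unipotent. The common kernel of the morphisms from $H_i$ to $\mathbb G_m$ is the preimage of $V$. For $\mathbb G_a$ it is the preimage of $T\times pV$, because $V/pV$ is a vector group. Both preimages are connected. By Lemma 2.1, the image of $N$ in each $H_i$ is therefore connected.

In the remaining case we use the notation of Section 5.3. The group $S$ is infinite because $H$ is connected. By a Borel subgroup of $H/N$ we mean a product of Borel subgroups of the factors. These subgroups are conjugate and self-normalizing.

For every $a\in H$, the automorphism $\operatorname{Int}(a)\circ\sigma$ stabilizes a Borel subgroup of $H/N$. If $\Lambda=1$, take the translates of any Borel subgroup of one factor. If $\Lambda=\langle\sigma^d\rangle$, start from one that is stable under the $d$-th power of the automorphism, which exists by Lemma 6.1.

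Let $B$ be a $\sigma$-stable Borel subgroup of $H/N$, and let $H'\subsetneq H$ be its preimage. By Lemma 2.1, the images of $H'$ in the $H_i$ are parabolic, so $H'$ is connected. Given $a\in H$, choose $g\in H$ such that $\operatorname{Int}(a)\circ\sigma$ stabilizes $gBg^{-1}$. Then $g^{-1}a\sigma(g)\in H'$. So the class of the cocycle $\sigma\mapsto a$ comes from $H'$. ∎

*Proof of Theorem 1.4.* (L1)⇒(L3). The endomorphism $\sigma$ extends to the algebraic closure and to the inversive closure of $k$. The torsors used in Proposition 4.2 therefore show that $k$ is algebraically closed and inversive. Now apply Lemma 4.1.

(L3)⇒(L2). If $G$ is connected, then so is $\mathbf G$, and Proposition 6.2 applies.

(L2)⇒(L1). Let $x\colon k\{X\}\to K$ be a point of a $G$-torsor in a difference field extension. The idempotents killed by $x$ generate a $\sigma$-ideal. It defines a connected component of $\operatorname{Spec}k\{X\}$, and this component is a torsor for the identity component of $G$. It has a $k$-point by (L2).

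In characteristic zero, (L3) implies (P1$^u$) by Theorem 1.1. Conversely, (P1$^u$) implies (P3$^u$), and Lemma 5.8 with $\tau=\sigma$ and $S=\mathrm{GL}_m$ then gives (L3).

Finally, (L1) and Lemma 4.1 show that $(k,\sigma^n)$ satisfies (L3), and hence (L1). Applying this to $X_n$ proves the last assertion. ∎

## 7. Counterexamples and examples

As in [CP, Section 5], we adjoin generic solutions and use degrees to show that one particular equation remains unsolvable.

Let $K_0$ be an algebraic closure of $\mathbb F_p(t_i\mid i\in\mathbb Z)$, with an automorphism $\sigma$ such that $\sigma(t_i)=t_{i+1}$. We consider the equation
$$\sigma(y)=g(y)\star t_0\tag{2}$$
in two cases.

1. The operation $\star$ is addition, $g(y)=y^p+y$ and $\ell=p$.
2. The operation $\star$ is multiplication, $y$ is invertible, and $g(y)=y^\ell$ for a prime $\ell\ne p$.

If $K$ extends $K_0$, a solution of (2) in $K^{[n]}$ gives an element $x\in K$, non-zero in the second case, with
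$$\sigma^n(x)=g^n(x)\star b_n,\qquad b_n=g^{n-1}(t_0)\star g^{n-2}(t_1)\star\cdots\star t_{n-1}.\tag{3}$$
Here $g^n$ denotes the $n$-th iterate of $g$.

**Lemma 7.1.** *Equation* (3) *has no solution in $K_0$. Moreover, let $K\supseteq K_0$ and $K\subseteq K_1\subseteq K_2\subseteq K'$ be as in Lemma 4.1. If the finite subextensions of $K_2/K_1$ have separable degree prime to $\ell$, then every solution of* (3) *in $K'$ lies in $K$.*

*Proof.* A solution $x\in K_0$ is transcendental over $\mathbb F_p$, because $b_n$ is. Let $[u,v]$ be the smallest interval such that $x$ is algebraic over $\mathbb F_p(t_u,\dots,t_v)$. Since $\sigma^n(x)\in\mathbb F_p(x,b_n)$, we have $v+n\le\max(v,n-1)$, so $v<0$. Since $x$ is algebraic over $\mathbb F_p(\sigma^n(x),b_n)$, we have $u\ge\min(u+n,0)$, so $u\ge0$. This is a contradiction.

Suppose that $x\in K'\setminus K$ is a solution, and put $x_j=\sigma^{-nj}(x)$. Then $K(x_j)\subseteq K(x_{j+1})$, and $x=g^{nj}(x_j)\star c_j$ for some $c_j\in K$. So $K(x_j)/K(x)$ is Galois of degree $\ell^{nj}$.

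As $\sigma(K_2)=K_2$, the fields $K_2(x)\subseteq K_2(x_j)$ have the same finite degree over $K_2$, so they are equal. Hence $x_j\in L(x)$ for a finite subextension $L$ of $K_2/K_1$. By assumption, the $\ell$-part of the separable degree of $L(x)/K_1$ is at most $[K_1(x):K_1]$.

The extensions $K_1(x_j)/K_1(x)$ are Galois of $\ell$-power degree, so their degrees are bounded independently of $j$. Thus all $x_j$ lie in one finitely generated extension of $K$. The algebraic closure of $K(x)$ in that field is finite over $K(x)$, which contradicts $[K(x_j):K(x)]=\ell^{nj}$. ∎

*Proof of Theorem 1.3.* Starting from the countable field $K_0$, apply Lemma 4.1 countably many times. Do this so that every equation of type (c) or (t) over any field of the chain is eventually treated. Let $k_1$ be the union. By Lemma 7.1 with $\ell=p$, the equation $\sigma(y)-y^p-y=t_0$ has no solution in any $k_1^{[n]}$.

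Construct $k_2$ in the same way from the equations of type (d) and (t). By Lemma 7.1 with $\ell\neq p$, the equation $\sigma(y)y^{-\ell}=t_0$ has no solution in any $k_2^{[n]}$. ∎

For $r=1$, treating all three types of equations shows that every difference field embeds in one satisfying (L3). The following example works for all $r$.

**Example 7.2.** The field $k=\overline{\mathbb F}_p$, with arbitrary automorphisms $\sigma_1,\dots,\sigma_r$, satisfies (P3′).

Indeed, a consistent system $d_iy=e_i$ is defined over a finite field $k_0$. Form $E_0,R_0,D_0$ from $k_0$ as in Section 5.1. By consistency, $E_0$ embeds in the $D_0$-module obtained from it by adjoining $y$ subject to the system. This module is residually finite, because $D_0$ is finite over a finitely generated central subring. So the system has a solution $y$ in a finite $D_0$-module $P_0\supseteq E_0$.

Since $E$ is injective over $R_0$, the inclusion $E_0\to E$ extends to an $R_0$-linear map $\rho\colon P_0\to E$. Some $\Gamma_n$ fixes $P_0$ and $\rho(P_0)$ pointwise. Then $\delta\mapsto\rho(\delta y)$ is a solution in $k^{[n]}$.

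**Example 7.3.** Let $k$ be algebraically closed and $\sigma(a)=a^q$, where $q>1$ is a power of $p$. If $\sigma(y)y^{-q}=a$ has a solution in $k^{[n]}$, then iterating the equation gives $a^{nq^{n-1}}=1$, so $a^n=1$. Together with Example 7.2, this shows that $k$ satisfies (P1) exactly when $k=\overline{\mathbb F}_p$, and that it never satisfies (P1$^u$). In particular, contrary to a remark in the introduction of [BW], these Frobenius difference fields do not satisfy (c$^u$).
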